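# How Slow is Learning with a Constant Stepsize? Energy Pumping in Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies Multiplicative Weights Update (MWU) and Gradient Descent (GD) with a constant stepsize in two-player zero-sum games. Bailey and Piliouras (2019) proved that GD has $O(\sqrt T)$ regret in $2\times2$ games for every fixed stepsize, and conjectured that the bound extends to larger games. We disprove this for both algorithms and for every stepsize. The bound already fails on Rock–Paper–Scissors, where the worst-case regret is exactly $\Theta(T^{2/3})$. In larger games, regret $\Theta(T^\beta)$ occurs for every $\beta\in(1/2,1)$, so no polynomial rate of average-iterate convergence holds across all games. The lower bounds also hold from the uniform initialization after adding one action per player. Our proofs use two-sided bounds on the one-step change of a dual energy function, together with a topological argument that selects orbits on which energy is produced unusually often.

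## 1 Introduction

When both players of a zero-sum game run MWU or GD with a stepsize of order $T^{-1/2}$, their regret is $O(\sqrt T)$ and their average strategies approach equilibrium (Freund and Schapire, 1999). With a constant stepsize, the standard regret bound is vacuous, and the iterates spiral toward the boundary of the simplex (Bailey and Piliouras, 2018).

However, this divergence can help. Near the boundary the players rarely change actions, and regret accumulates only when they do. Bailey and Piliouras (2019) used this to prove $O(\sqrt T)$ regret for GD in $2\times2$ games with any fixed stepsize. Supported by experiments, they conjectured the same in higher dimensions. Lazarsfeld et al. (2025) confirmed the bound for large stepsizes on Rock–Paper–Scissors games in which the two players start identically. The general question is:

> *Does a constant stepsize give $O(\sqrt T)$ regret in every zero-sum game, at least when the stepsize is small?*

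### 1.1 Our Contributions and Techniques

The answer is no, for every stepsize.

**Energy Pumping.** Our starting point is the analysis of optimistic MWU by Lazarsfeld et al. (2026). They write the dual iterates as a skew-gradient method and bound the one-step change in energy from both sides by the local curvature. Convergence is then slow where the energy is flat. Without optimism, the same viewpoint shows that regret is *produced* where the energy is curved (Lemma 1). We construct orbits that return to these regions much more often than the $2\times2$ picture allows.

**Tight Bounds on Rock–Paper–Scissors.** Every initialization has regret $O(T^{2/3})$, and initializations arbitrarily close to uniform attain this rate (Theorem 1).

**Every Exponent Between One Half and One.** Nesting the construction gives regret $\Theta(T^\beta)$ for any $\beta\in(1/2,1)$ (Theorem 2). Both lower bounds transfer to the exactly uniform initialization (Theorem 3).

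| Setting | Algorithm | Regret | Reference |
|---|---|---|---|
| $2\times2$ games | GD, any $\eta$ | $O(\sqrt T)$ | Bailey and Piliouras (2019) |
| Rock–Paper–Scissors, identical starts | GD, large $\eta$ | $O(\sqrt T)$ | Lazarsfeld et al. (2025) |
| A $10\times10$ game | Fictitious play | $\Omega(T^{2/3})$ | Wang (2025) |
| Rock–Paper–Scissors, worst start | MWU and GD, any $\eta$ | $\Theta(T^{2/3})$ | **Theorem 1** |
| A game with $4^k$ actions | MWU and GD, any $\eta$ | $\Theta(T^\beta)$, any $\frac12<\beta<\frac{k}{k+1}$ | **Theorem 2** |

Appendix A discusses related work and the origins of our tools.

## 2 Preliminaries

**Notations.** We write $|\cdot|$ for the Euclidean norm and $t_\pm=\max\{\pm t,0\}$. The letter $K$ denotes a positive constant that depends only on the game and the stepsize, and may change between lines.

**Learning dynamics.** For $A\in\mathbb R^{n\times n}$, the row player maximizes $x^\top Ay$ and the column player minimizes it. From initial scores $(X_0,Y_0)$, they play
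$$x_t=Q(X_t),\quad y_t=Q(Y_t),\qquad X_{t+1}=X_t+\eta Ay_t,\quad Y_{t+1}=Y_t-\eta A^\top x_t .$$
For MWU, $Q$ is the softmax map. For GD, in the form used by Bailey and Piliouras, $Q$ is Euclidean projection onto the simplex. All statements below hold for both algorithms. Zero scores give the uniform initialization.

**Regret.** The sum of the two players' regrets is
$$R(T)=\max_i\sum_{t<T}(Ay_t)_i-\min_j\sum_{t<T}(A^\top x_t)_j .$$
The duality gap of the average strategies is $R(T)/T$.

## 3 Regret as Energy Growth

**Energy function.** We have $Q=\nabla f$, where $f$ is the conjugate of the regularizer on the simplex. Let $z=(X,Y)$ and $F(z)=f(X)+f(Y)$. Then
$$z_{t+1}=M(z_t):=z_t+\eta J\nabla F(z_t),\qquad J=\begin{pmatrix}0&A\\-A^\top&0\end{pmatrix}.$$
The function $F$ is convex with a $1$-Lipschitz gradient. Since $f(X)-\max_iX_i$ is bounded, every orbit satisfies
$$R(T)=F(z_T)/\eta+O(1).\tag{1}$$
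An action whose score trails the best score by $G$ has probability at most $e^{-G}$. For GD it is even at most $(1-G)_+$.

### 3.1 One-Step Change in Energy

For MWU, the local Hessian stability property of Lazarsfeld et al. (2026) makes the change in energy comparable to the squared step length in the local Hessian norm. We use a version in terms of gradient differences, which also covers GD.

**Lemma 1 (Energy Production).** *With $\Delta_t=\nabla F(z_{t+1})-\nabla F(z_t)$,*
$$\tfrac12|\Delta_t|^2\le F(z_{t+1})-F(z_t)\le K|\Delta_t|.$$
*In particular:*

1. *If a player's probability of a fixed set of actions changes by at least $1/2$ within $N$ steps, then $F$ rises by at least $1/(8nN)$.*
2. *If each player's best score leads the others by at least $G$ at step $t$, then $F$ rises by at most $Ke^{-G}$ in that step.*

**Proof.** Skew-symmetry gives $\langle\nabla F(z_t),z_{t+1}-z_t\rangle=0$, so the change in energy is a Bregman divergence of $F$. It is at least $\frac12|\Delta_t|^2$ by smoothness and convexity, and at most $\langle\Delta_t,z_{t+1}-z_t\rangle$ by convexity. In part 1, $\sum_t|\Delta_t|\ge1/(2\sqrt n)$, and Cauchy–Schwarz applies. In part 2, both gradients are within $Ke^{-G}$ of the same pure profile. ∎

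We interpolate linearly between the points $z(\eta t)=z_t$. Probabilities at time $\tau$ are those of step $\lfloor\tau/\eta\rfloor$. Then $F(z(\tau))$ is nondecreasing, and
$$\text{an action trailing by }G\text{ at time }\tau\text{ has probability at most }Ke^{-G}.\tag{2}$$

### 3.2 Every Orbit Comes from the Uniform Profile

Call $A$ *centered* if its rows and columns sum to zero, and let $\mathcal Z$ be the range of $J$.

**Proposition 2.** *If $A$ is centered, every $z\in\mathcal Z$ lies on the forward orbit of points of $\mathcal Z$ arbitrarily close to $0$.*

**Proof.** On $\mathcal Z$, the map $M$ is the identity plus a bounded continuous map, so it is onto by Brouwer's theorem. Choose a backward orbit of $z$. Its energy is nonincreasing and $F$ is coercive on $\mathcal Z$. Its limit set is therefore nonempty, compact and forward invariant, and $F$ is constant on it.

By Lemma 1, $\nabla F$ is constant along the forward orbit of a limit point $z^*$. That orbit is bounded, so $J\nabla F(z^*)=0$. Hence $z^*$ minimizes $F$ on $\mathcal Z$. So does $0$, and $F|_{\mathcal Z}$ is strictly convex near $0$. Thus $z^*=0$. ∎

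By (1), we may therefore build our orbits from points of large energy without changing the growth rate of regret.

## 4 Tight Bounds on Rock–Paper–Scissors

**Theorem 1 (Worst-Case Regret on Rock–Paper–Scissors).** *Let*
$$A=\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix}$$
*and fix any $\eta>0$. Every initialization has $R(T)=O(T^{2/3})$. Every neighborhood of the uniform initialization contains one with $R(T)=\Theta(T^{2/3})$.*

### 4.1 Proof Overview of Theorem 1

The full proof is in Appendix C.

**Fast rotations produce energy.** The orbit passes through a cycle of six $2\times2$ subgames. During a visit of length $L$, it rotates around the subgame's equilibrium with amplitude $h$, and its energy is about $(L+h)/3$. By Lemma 1, the visit produces energy of order $L/h$.

**Changes of subgame store it.** The new energy enlarges $h$, which slows the rotation. When the subgame changes, however, $h$ is multiplied by a factor in $[1/2,2]$ that depends on the angle, and the difference passes to $L$. The angle is very sensitive to the initialization. We can therefore keep $h$ of order $\sqrt L$ forever. After $j$ visits, the energy has order $j^2$ and the elapsed time has order $j^3$.

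## 5 New Lower Bounds in Higher Dimensions

**Theorem 2 (Every Exponent Occurs).** *For every $k\ge2$ there is a centered skew-symmetric game with $4^k$ actions and the following property. For every $\eta>0$ and $\beta\in(\frac12,\frac k{k+1})$, every neighborhood of the uniform initialization contains one with $R(T)=\Theta(T^\beta)$.*

The game couples $k$ rotations. The fastest one produces energy, and each passes it to the next slower one. We control all the angles at once with the Poincaré–Miranda theorem. The proof is in Appendix D.

In a centered game, the uniform profile is stationary. One dominated action per player removes this obstacle.

**Theorem 3 (Uniform Initialization).** *For every $\eta>0$ and $\beta\in(\frac12,1)$, there is a game with entries in $[-1,1]$ on which the uniform initialization has $R(T)=\Theta(T^\beta)$. For $\beta=2/3$, a $4\times4$ game suffices.*

Here the game depends on the stepsize and the algorithm. The proof is in Appendix E.

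**Remark (The exponent one).** Both algorithms play $O(1/t)$-best responses to the opponent's average. They are thus generalized weakened fictitious play processes, whose averages converge to the equilibrium set in zero-sum games (Leslie and Collins, 2006). So $R(T)=o(T)$ always, and the theorems cannot be extended to $\beta=1$.

## 6 Conclusion

The $\sqrt T$ bound for constant stepsizes fails with three actions, and no exponent below one replaces it in all dimensions. Our orbits are specially selected, and we do not show that they have positive measure. Whether almost every initialization has regret $T^{1/2+o(1)}$ or less remains open.

## A Other Related Work

**Lower bounds for fictitious play.** Daskalakis and Pan (2014) proved slow convergence under adversarial tie-breaking. Wang (2025) obtained regret $\Omega(T^{2/3})$ without relying on ties, by repeatedly restarting an inner game. This is the closest earlier lower bound, and we share its idea of reusing an inner cycle. An example with a fixed margin between scores transfers to GD with a sufficiently large stepsize. That transfer covers neither small stepsizes nor MWU, which never plays a pure action.

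**Continuous-time dynamics.** Van Strien and Sparrow (2011) and van Strien (2011) showed that continuous fictitious play can spiral around a cycle of $2\times2$ subgames, with angle-dependent changes of amplitude. We borrow this mechanism. In continuous time it conserves energy. Here it is combined with the energy produced by discretization. Our selection of orbits is a shooting argument in the tradition of Ważewski's method.

**Other discretizations.** The skew-gradient formulation appears in Wibisono et al. (2022). Much smaller regret is possible with optimism (Rakhlin and Sridharan, 2013) or alternation (Nan and Kroer, 2026).

## B Details on Planar Rotations

For $w=(w^1,w^2)$, let $w^\perp=(-w^2,w^1)$. Let $\vartheta$ be a continuous polar angle of $w$, measured in quarter turns, so the axes have integer angles. Note that $\min_c|w^c|\ge|w|\operatorname{dist}(\vartheta,\mathbb Z)$.

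A *gauge* is a function $h(w)=c_1w^1_++c_2w^1_-+c_3w^2_++c_4w^2_-$ with all coefficients in $\{1,2\}$.

**Lemma 3.** *Suppose $\dot w=\nu g^\perp$ with $w\neq0$, $\nu>0$ and $g\in[-2,2]^2$. Suppose $g^c\operatorname{sgn}w^c\ge0.9$ whenever $|w^c|\ge|w|/10$. For a gauge $h$, put $\varepsilon=|g-\nabla h(w)|$. Then, with absolute constants,*
$$\dot\vartheta\asymp\frac{\nu}{|w|},\qquad d\log h=O(\varepsilon)\,d\vartheta,\qquad \nu\,d\tau=h\,\varphi_h(\vartheta)\,(1+O(\varepsilon))\,d\vartheta,$$
*where $\varphi_h=\frac\pi2|w|^2/h^2$ depends only on the angle.*

**Proof.** The hypotheses give $|w|/2\le\langle w,g\rangle\le3|w|$. Also $\dot\vartheta=\frac{2\nu}{\pi}\langle w,g\rangle/|w|^2$, which proves the first claim. The other two follow from $\langle\nabla h,(\nabla h)^\perp\rangle=0$ and $\langle w,\nabla h\rangle=h$. ∎

Since $\varepsilon$ is bounded, $h$ changes by at most a constant factor in a quarter turn.

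## C Details on Rock–Paper–Scissors

This section proves Theorem 1. Subtracting constants, assume that each player's scores sum to zero, so $z\in\mathcal Z$.

**1. Cyclic coordinates.** Number the actions $0,1,2$. For $j\in\mathbb Z/6$, let $s_j$ and $p_j$ be the score and probability of action $j\bmod 3$. These belong to the row player for even $j$ and to the column player for odd $j$. Then $\dot s_j=p_{j-1}-p_{j+1}$.

The differences $a_j=s_j-s_{j+2}$ satisfy, using (2),
$$a_j+a_{j+2}+a_{j+4}=0,\qquad \dot a_j=1-3p_{j+1},\qquad p_{j+2}\le Ke^{-a_j},\qquad p_j\le Ke^{a_j}.\tag{3}$$

**2. Charts.** Say that the orbit is *in chart $j$* if $a_j\ge-K$ and $a_{j+1}\le K$. In this chart, put
$$w=(\xi,\zeta)=(a_{j+4},-a_{j+3}),\qquad h(w)=2\xi_++\xi_-+2\zeta_++\zeta_- .$$
Up to shifts, the players' scores are $(0,-a_j,\xi)$ and $(0,a_{j+1},\zeta)$. Therefore
$$|3F-(a_j-a_{j+1}+h)|\le K.\tag{4}$$
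By (3), $\dot w=g^\perp$ with $g=(3p_{j+4}-1,\,3p_{j+5}-1)$. By (2), $p_{j+4}$ is within $Ke^{-|\xi|}$ of $\mathbf 1[\xi>0]$, and $p_{j+5}$ is within $Ke^{-|\zeta|}$ of $\mathbf 1[\zeta>0]$.

When $h$ exceeds a large constant, Lemma 3 thus applies, with $\int\varepsilon\,d\vartheta\le K/h$ over each quarter turn. We obtain two facts.

- **(R1)** A quarter turn changes $h$ by at most $K$ and takes time of order $h$. A full turn takes time $9h/4\pm K$, because the integrals of $\varphi_h$ over the four quadrants are $\frac14,\frac12,1,\frac12$.
- **(R2)** Each axis crossing raises $F$ by at least $1/K$, except possibly the first and last in the time interval considered.

For (R2), the crossing coordinate moves at speed at least $0.9$. So $p_{j+4}$ or $p_{j+5}$ changes by $1/2$ within $K$ steps, and Lemma 1 applies. These windows are disjoint when $h$ is large.

**3. Laps.** Suppose that $a_j=0$ and $a_{j+1}=-L_j$ at time $\tau_j$, with $L_j$ large. For $0\le u\le L_j$, repeated use of (3) gives
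$$a_{j+1}(\tau_j+u)\le u-L_j,\qquad \int p_{j+1}\le K,\qquad a_j(\tau_j+u)\ge u-K,\qquad \int p_{j+2}\le K,$$
with the integrals taken over this interval. Hence $a_{j+1}(\tau_j+L_j)\ge-K$.

Near that time $a_j$ is large, so $\dot a_{j+1}\ge1/2$. Thus $a_{j+1}$ first vanishes at a time $\tau_{j+1}=\tau_j+L_j\pm K$, which depends continuously on the initialization. We call $[\tau_j,\tau_{j+1}]$ *lap $j$*. It lies in chart $j$.

Let $h_j$ be the value of $h$ at the start of lap $j$. If the lap ends at $(\xi,\zeta)$, then by (3) the next one starts at $(\zeta,-\xi)$ in its own chart, and
$$h_{j+1}=h(\xi,\zeta)-\xi,\qquad L_{j+1}=L_j+\xi\pm K.\tag{5}$$
Ending on the positive $\xi$-axis halves $h$. Ending on the negative $\xi$-axis doubles it.

**4. The lower bound.** Choose $B$ large, and then an integer $j_0$ large compared with $B$. The constants $K$ depend on neither. Put
$$N_j=j/B,\qquad \rho_j=\frac{L_j}{h_jN_j}.$$
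Start lap $j_0$ at time $0$, with $L_{j_0}=j_0^2/B$ and $w=(\xi_0,0)$. We construct nested compact intervals $I_j$ of values $\xi_0>0$ with the following properties:

- On $I_j$, we have $\rho_m\in[\frac45,\frac54]$ for all $j_0\le m\le j$.
- On $I_j$, the ratio $\rho_j$ attains both $\frac45$ and $\frac54$.
- The starting angle of lap $j$ varies over $I_j$ by at most half a turn.

The interval $I_{j_0}$ clearly exists. We also prove inductively that each lap $m$ has order $N_m$ crossings.

Given $I_j$, property (R2) for the earlier laps yields $F(z(\tau_j))\ge j^2/(KB)$. By (4), $L_j\ge j^2/(KB)$, and so $h_j\ge j/K$.

As long as $h$ stays within one percent of $h_j$, lap $j$ contains $O(N_j)$ quarter turns. By (R1), these change $h$ by at most $Kj/B$, which is less than $h_j/100$ for large $B$. So $h$ stays in that range for the whole lap. The number of full turns is therefore
$$\tfrac49\rho_jN_j\,(1\pm0.03).$$

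Compare the parameters with $\rho_j=\frac45$ and $\rho_j=\frac54$. Since $N_j$ is large, the final angle of the lap varies over $I_j$ by more than two turns. It is continuous, so on some subinterval it sweeps exactly half a turn between the two halves of the $\xi$-axis.

Both $L_{j+1}/L_j$ and $N_{j+1}/N_j$ are close to $1$. By (5), $\rho_{j+1}$ is above $1.5$ at one end of this subinterval and below $0.7$ at the other. Choose $I_{j+1}$ inside it so that $\rho_{j+1}$ has range exactly $[\frac45,\frac54]$. This completes the induction.

For $\xi_0\in\bigcap_jI_j$, lap $j$ raises $F$ by $\Theta(j)$, by (R1), (R2) and (4). Thus $F(z(\tau_j))=\Theta(j^2)$, $L_j=\Theta(j^2)$ and $\tau_j=\Theta(j^3)$. Monotonicity of $F$ and (1) give $R(T)=\Theta(T^{2/3})$. Proposition 2 moves the initialization arbitrarily close to uniform.

**5. The upper bound.** Suppose $F=E$ is large at time $\sigma_0$. One player's scores have range at least $E/2$, so some $a_j$ is at least $E/4$. Relabel so that $j=0$. Since $|\dot a_0|\le2$, we have $a_0\ge E/8$ throughout the window $[\sigma_0,\sigma_0+E/16]$.

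Let $\sigma_j$ be the first time in the window, not before $\sigma_{j-1}$, at which $a_j\ge0$. We claim that $a_j\ge-K$ and $\int p_{j+2}\le K$ on the part of the window after $\sigma_j$. For $j=0$ this follows from (3). If it holds for $j$, then $a_{j+1}(\tau)\ge\tau-\sigma_{j+1}-K$ after $\sigma_{j+1}$, which gives it for $j+1$.

The time $\sigma_4$ cannot occur, because $a_0+a_2+a_4=0$. So the window splits into at most four intervals, the $j$-th lying in chart $j$.

On each interval, $a_j-a_{j+1}$ rises by at most $3\int p_{j+2}\le K$. While $h\ge\sqrt E$, (R1) allows only $O(\sqrt E)$ further quarter turns, each adding at most $K$ to $h$. So $h$ rises by at most $K\sqrt E$.

By (4), $F$ rises by at most $K\sqrt E$ in time $E/16$. Hence $F^{3/2}$ grows at most linearly, and $R(T)=O(T^{2/3})$. ∎

## D Details on Higher Exponents

This section proves Theorem 2.

**1. The game.** Fix a small $\delta>0$ depending only on $k$. Put $\mu=\delta^k$ and $\mu_i=\mu^{k-i}$. An action is a tuple $s=(s_1,\dots,s_k)$ with $s_i\in\{\pm1\}^2$. Define
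$$v_i(s)=\begin{cases}(2s_i^1,\ s_i^2)&\text{if }i=k\text{ or }s_{i+1}^1=s_{i+1}^2,\\ (s_i^1,\ 2s_i^2)&\text{otherwise,}\end{cases}\qquad A_{ss'}=\sum_{i=1}^k\mu_i\langle v_i(s),v_i(s')^\perp\rangle .$$
The matrix $A$ is skew-symmetric. Replacing $s_i$ by $-s_i$ negates $v_i$ and preserves the other blocks. So $A$ is centered, and the vectors $v(s)$ span $\mathbb R^{2k}$.

Give both players the scores $\sum_i\langle v_i(s),w_i\rangle$, with $w_i\in\mathbb R^2$. These states lie in $\mathcal Z$, and they evolve by
$$\dot w_i=\mu_ig_i^\perp,\qquad g_i=\mathbb E_{s\sim x}\,v_i(s).$$

We call $w_i$ *level $i$*. Let $r_i=|w_i|$, with $r_0=0$. Let $\vartheta_i$ be its angle, and write $\theta=\vartheta_k$. The gauge of level $i$ is
$$h_i=\begin{cases}2|w_i^1|+|w_i^2|&\text{if }i=k\text{ or }\lfloor\vartheta_{i+1}\rfloor\text{ is even},\\ |w_i^1|+2|w_i^2|&\text{otherwise.}\end{cases}$$
For $i<k$, *lap $m$ of level $i$* is the time during which $\vartheta_{i+1}\in[m,m+1)$.

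Correcting a wrong sign $s_i^c\ne\operatorname{sgn}w_i^c$ raises the score by at least $2|w_i^c|-2r_{i-1}$. By (2),
$$\Pr[s_i^c\ne\operatorname{sgn}w_i^c]\le K\exp(2r_{i-1}-2|w_i^c|).\tag{6}$$

**2. Gates and initializations.** Put $\gamma_i=1+(k-i)\alpha$, where $\alpha\in(0,1)$ is chosen so that $\beta=\gamma_1/(1+\gamma_1)$. Let $b_i=\gamma_i/\gamma_{i+1}\in(1,2)$.

Let $m_k$ be a large multiple of $4$, and let $m_i$ be a multiple of $4$ nearest to $m_{i+1}^{b_i}$. Below, $O(\cdot)$ and $\asymp$ hide constants depending only on $k$. The term $o(1)$ tends to zero as $m_k\to\infty$, uniformly in time.

We define *gates* from level $k-1$ downward. Level $k$ has none. For each integer $m>m_{i+1}$, the gate $G_{i,m}$ is a point of $m+\frac12+2\mathbb Z$ nearest to
$$\Big(m+\tfrac13\,\#\{\text{gates of level }i+1\text{ below }m\}\Big)^{b_i}.$$
We also write $G_{i,m_{i+1}}=m_i$, which is not a gate. By downward induction, the spacing of the gates tends to infinity, and
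$$G_{i,m}=(1+o(1))\,m^{b_i},\qquad G_{i,m+1}-G_{i,m}=(1+o(1))\,\ell\,b_i\,m^{b_i-1}.\tag{7}$$
Here $\ell=4/3$ if $(m,m+1)$ contains a gate of level $i+1$, and $\ell=1$ otherwise.

For $i<k$, define
$$q_i=\log\frac{\mu h_{i+1}}{b_i\theta^\alpha h_i}.$$
A parameter $u\in[-1,1]^{k-1}$ determines the initialization through $\vartheta_i(0)=m_i$, $h_1(0)=m_k$ and $q_i(0)=\delta^iu_i$.

We say that level $i$ is:

- *ahead* if $\vartheta_i>G_{i,m}+\delta^i$ and $\vartheta_{i+1}<m$ for some gate;
- *behind* if $\vartheta_i<G_{i,m}-\delta^i$ and $\vartheta_{i+1}>m$ for some gate.

These are open regions of the $(\vartheta_i,\vartheta_{i+1})$-plane with disjoint closures. Let $\tau^*$ be the infimum of the times at which some level is ahead or behind. Before $\tau^*$, (7) gives
$$\vartheta_i=(1+o(1))\,\theta^{\gamma_i},\qquad G_{i,m+1}-G_{i,m}=(1+o(1))\,\ell\,b_i\theta^\alpha\quad\text{during lap }m.\tag{8}$$

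**3. Estimates over one lap.** In Steps 3 and 4 we work before $\tau^*$, for as long as
$$\frac1{10}<\frac{\mu r_{i+1}}{\theta^\alpha r_i}<10\quad(i<k),\qquad r_1>\theta^{(1+\alpha)/2}.\tag{H}$$
This holds initially, and Step 5 shows that it persists.

By (6) and (H), Lemma 3 applies to each level. All angles increase strictly, and $d\vartheta_i/d\vartheta_{i+1}\asymp\theta^\alpha$. In particular, $\theta$ changes by at most $1$ in any lap. A lap of level $i$ that ends before $\tau^*$ ends within $\delta^i$ of its gate.

Let $\varepsilon_i$ be the probability that $s_i$ has a wrong sign, and put $\varepsilon_{k+1}=0$. By (6) and (H), over a quarter turn of level $i$,
$$\int\varepsilon_i\,d\vartheta_i\le O(\mu\theta^{-\alpha})+K\theta^{-(1+\alpha)/2}=O(\mu\theta^{-\alpha}).$$
Moreover, $|g_i-\nabla h_i|=O(\varepsilon_i+\varepsilon_{i+1})$. A lap of level $i$ contains $O(\theta^\alpha)$ quarter turns of level $i$ and one of level $i+1$. Hence
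$$\int_{\text{lap}}|g_i-\nabla h_i|\,d\vartheta_i=O(\mu).\tag{9}$$
So $\log h_i$ varies by $O(\mu)$ within a lap. The same holds for $\log h_k$ within a quarter turn.

We deduce three facts for $i<k$.

**(a)** *If a lap begins at $\vartheta_i=G_{i,m}+e$ with $|e|\le\delta^i$, other than at time $0$, then $q_i$ jumps by $\frac\pi3e+O(\delta^{i+1})$.*

Since $G_{i,m}\in m+\frac12+2\mathbb Z$, the new gauge divided by the old one is
$$\frac{3-\tan(\pi e/2)}{3+\tan(\pi e/2)}=\exp\Big(-\frac\pi3e+O(|e|^3)\Big).$$
The gauge $h_{i+1}$ does not jump at that time, because $\vartheta_{i+1}$ is an integer and gates are half-integers.

**(b)** *Within a lap, $q_i$ varies by $O(\delta^{i+1})$.*

This follows from (9), since $\mu\le\delta^{i+1}$ and $\log h_{i+1}$ has at most one jump, of size $O(\delta^{i+1})$.

**(c)** *Over a complete lap $m$, the angle $\vartheta_i$ advances by*
$$\exp\big(q_i+O(\delta^{i+1})\big)\,(G_{i,m+1}-G_{i,m}).$$
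*Over an incomplete lap, it advances by at most this amount.*

To see this, compute the duration in two ways using Lemma 3. For either gauge, $\varphi_h$ integrates to $1/2$ over a quadrant. So an advance $\Delta\vartheta_i$ takes time
$$\frac{h_i}{2\mu_i}\big((1+O(\mu))\Delta\vartheta_i+O(1)\big).$$
In a quadrant containing a gate, the old gauge contributes $\int_0^1(1+2t)^{-2}dt=\frac13$ before the gate. By symmetry, the new gauge contributes $\frac13$ after it. So the quarter turn of level $i+1$ takes time
$$\frac{\ell\,h_{i+1}}{2\mu_{i+1}}\big(1+O(\delta^{i+1})\big),$$
and an incomplete one takes at most this long. Comparing the two durations and using (8) proves (c).

**4. Energy counts the fastest rotations.** We claim that
$$\vartheta_1/K\le F\le K\vartheta_1.\tag{10}$$
By (H), $F\asymp r_k$. So (10) holds initially.

At each axis crossing of $w_1$, (6) shows that the probability of the corresponding sign changes by $1/2$ within $K$ steps. Part 1 of Lemma 1 gives the lower bound.

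For the upper bound, let $D_t$ be the gap between the two best scores at step $t$. By part 2 of Lemma 1, it suffices to prove $\sum_te^{-D_t}\le K\vartheta_1$. Let $s,s'$ be the two best actions, and let $j$ be the highest level at which they differ. There are two cases.

- They differ in a coordinate with $|w_j^c|\ge r_j/10$. One of them then has the wrong sign, so $D_t\ge r_j/10$. A quarter turn of level $j$ has at most $Kr_j$ steps, so such steps contribute at most $K$ per quarter turn.
- At level $j$, they differ only in a coordinate with $|w_j^c|<r_j/10$. Throughout the passage of $w_j$ through this sector, the difference of their scores is monotone, with speed at least $1.8\mu_j-O(\mu\mu_j)\ge\mu_j$. So each pair $s,s'$ contributes at most $K$ per passage.

The total is at most $K\sum_j\vartheta_j\le K\vartheta_1$, which proves (10).

**5. The hierarchy persists.** By (c), a lap ending within $\delta^i$ of its gate has $q_i=O(\delta^{i+1})$. By (a), (b) and the initialization, $q_i=O(\delta^i)$ at all times. Since $1\le h_i/r_i\le\sqrt5$, the ratios in (H) stay in $[\frac15,5]$.

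By (8) and (10), $r_k\ge\theta^{\gamma_1}/K$, and hence $r_1\ge\theta/K$. So no inequality in (H) can become an equality. Therefore (H) holds up to $\tau^*$, and slightly beyond it if $\tau^*$ is finite.

**6. Deviations do not reverse.** Let $C_i^+$ be the set of parameters whose orbit meets the closure of the ahead region of level $i$ by time $\tau^*$. Define $C_i^-$ likewise for the behind region. We claim that
$$C_i^+\cap C_i^-=\emptyset,\qquad C_i^\pm\cap\{u_i=\mp1\}=\emptyset.\tag{11}$$

Suppose lap $m$ starts with $q_i\ge\delta^i/2$ and $\vartheta_i\ge G_{i,m}$. By (c), completing it would take $\vartheta_i$ beyond $G_{i,m+1}+1$. So $\tau^*$ comes before the end of the lap. From the start of the lap until $\tau^*$, the orbit avoids the closure of the behind region.

Suppose instead that it starts with $q_i\le-\delta^i/2$ and $\vartheta_i\le G_{i,m}$. By (c), $\vartheta_i$ stays below $G_{i,m+1}-1$. So $\tau^*$ comes no later than the end of the lap. From the start of the lap until $\tau^*$, the orbit avoids the closure of the ahead region.

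Applied to the first lap, these observations prove the second part of (11).

For the first part, consider the first time the orbit meets either closure. If that time is $\tau^*$, we are done, since the closures are disjoint. Otherwise, strict monotonicity of the angles forces the contact to be at a corner, where $\vartheta_{i+1}=m$ and $\vartheta_i=G_{i,m}\pm\delta^i$. The preceding lap has $q_i=O(\delta^{i+1})$. By (a), the next lap starts with $\pm q_i\ge\delta^i/2$, and the observations apply again.

**7. Some orbit passes every gate.** Suppose $\tau^*(u)<\infty$ for every $u$. Then the sets $C_i^\pm$ cover the cube. The ahead and behind regions are open, so $\tau^*$ is upper semicontinuous. Taking limits of contact times shows that each $C_i^\pm$ is closed.

By (11), there are continuous functions $\phi_i$ equal to $\pm1$ on $C_i^\pm\cup\{u_i=\pm1\}$. The Poincaré–Miranda theorem states that continuous functions on a cube with $\pm\phi_i\ge0$ on the faces $u_i=\pm1$ have a common zero. That zero lies in none of the sets $C_i^\pm$, a contradiction.

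Hence some $u$ has $\tau^*=\infty$. On its orbit, (8), (10) and Lemma 3 give
$$F=\Theta(\theta^{\gamma_1}),\qquad \frac{d\tau}{d\theta}=\Theta(r_k)=\Theta(\theta^{\gamma_1}).$$
Thus $F=\Theta(\tau^{\gamma_1/(1+\gamma_1)})=\Theta(\tau^\beta)$. Equation (1) and Proposition 2 complete the proof. ∎

## E Details on Uniform Initialization

This section proves Theorem 3. Let $A\in\mathbb R^{n\times n}$ be the game of Theorem 1 or Theorem 2.

**1. The enlarged game.** Put $\Gamma=\frac12\min\{1,1/\eta\}$ and $\lambda=\eta\Gamma\le\frac12$. Rescale $A$ so that $\|A\|_2=\kappa\Gamma$, where $\kappa$ is small in terms of $n$. Rescaling is equivalent to changing the stepsize, so the earlier theorems still apply.

For small $u=(u_X,u_Y)\in\mathcal Z$, let $(p,q)$ be the least-norm solution of $\eta J(p,q)=\kappa\lambda u$. We take $u$ small enough that $|(p,q)|\le1$. Define
$$\widehat A=\begin{pmatrix}A&Aq+\Gamma\mathbf 1\\ p^\top A-\Gamma\mathbf 1^\top&p^\top Aq\end{pmatrix}.$$
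Its entries lie in $[-1,1]$.

Run the algorithm on $\widehat A$ from zero scores. Let $\pi_t,\pi_t'$ be the probabilities of the two new actions. At each step, subtract the common payoff $\Gamma\pi_t'$ from all row actions and $\Gamma\pi_t$ from all column actions. This does not affect play.

The old actions then have scores $z_t=(X_t,Y_t)\in\mathcal Z$, with $|z_t|\le3\kappa\lambda t$. The new actions have scores $\langle p,X_t\rangle-\lambda t$ and $\langle q,Y_t\rangle-\lambda t$. They trail by at least $\lambda t/2$, so $\pi_t,\pi_t'\le e^{-\lambda t/2}$.

**2. The perturbation.** With absolute constants,
$$e_t:=z_{t+1}-M(z_t)=\kappa\lambda(\pi_t'u_X,\ \pi_tu_Y)+O(\kappa\lambda e^{-\lambda t/2}|z_t|).\tag{12}$$
For MWU, this holds because the old row actions have probabilities $(1-\pi_t)Q(X_t)$, and $A$ and $A^\top$ annihilate the uniform vector. The column player is symmetric.

For GD, the new actions have probability zero after $2/\lambda$ steps. Before then, for small $u$, the old row actions have probabilities $Q(X_t)-\pi_t\mathbf 1/n$. So the error term in (12) vanishes.

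It follows from (12) that $|z_t|=O(\kappa e^{2\kappa\lambda t}|u|)$ and $|e_t|=O(\kappa\lambda e^{-\lambda t/3}|u|)$.

**3. The effective initialization.** The map $M-\mathrm{id}$ is $\kappa\lambda$-Lipschitz. So $M$ is invertible on $\mathcal Z$, and $M^{\pm t}-\mathrm{id}$ is $(e^{2\kappa\lambda t}-1)$-Lipschitz. Consequently,
$$\Psi(u)=\lim_{t\to\infty}M^{-t}(z_t)$$
exists and is continuous in $u$, and $|z_t-M^t(\Psi(u))|\to0$.

At $u=0$ we have $\pi_t=\pi_t'$. Let $S$ be the value of $\lambda\sum_t\pi_t$ there. Since $\pi_t\ge1/(2n+2)$ whenever $\lambda t\le1/(2n)$, we have $S\ge1/(4n(n+1))$. Telescoping, (12) and dominated convergence give
$$\Psi(u)=\sum_te_t+O\Big(\sum_t(e^{2\kappa\lambda(t+1)}-1)|e_t|\Big)=\kappa Su+O(\kappa^2|u|)+o(|u|).$$

For small $\kappa$, we therefore have $|\Psi(u)-\kappa Su|\le\kappa S|u|/2$ on a ball of some radius $\rho>0$ in $\mathcal Z$. If $z\in\mathcal Z$ and $|z|\le\kappa S\rho/2$, the map $u\mapsto u-(\Psi(u)-z)/(\kappa S)$ sends this ball into itself. By Brouwer's theorem, $\Psi(u)=z$ has a solution.

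Choose $z\in\mathcal Z$ to be such a small initialization with regret $\Theta(T^\beta)$, as constructed for Theorem 1 or Theorem 2. The subtracted payoffs are summable and the new actions never lead. So the regret in $\widehat A$ is
$$F(M^T(z))/\eta+O(1)=\Theta(T^\beta).\qquad∎$$
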